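\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\DB}{\underline{\Omega}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{rmk}[subsection]{Remark}

\begin{document}

\title{Differential Forms on Singular Varieties and the Hodge Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arapura and Hiatt showed that several notions of $p$-form on a normal complex variety coincide when the first $p$ higher direct images of the structure sheaf of a resolution vanish. We give a short proof of their theorem, including the depth estimate for the Du Bois complex behind it. Mixed Hodge modules and the decomposition theorem are replaced by the Hodge index theorem for classes of type $(p,1)$. In particular, we obtain a proof by classical Hodge theory of the Kebekus--Schnell extension theorem for varieties with rational singularities.
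\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The ground field is $\C$ throughout. Let $X$ be a normal variety of dimension $n$, with singular locus $S$ and smooth locus $j:U\hookrightarrow X$. There are several reasonable ways to extend $\Omega^p_U$ across $S$. The Du Bois complex $\DB^p_X$ provides the sheaf $\cH^0(\DB^p_X)$. A resolution $f:\tX\to X$ provides $\tilde\Omega^p_X=f_*\Omega^p_{\tX}$, and a strong log resolution with exceptional divisor $E$ provides $\tilde\Omega^p_X(\log)=f_*\Omega^p_{\tX}(\log E)$. None of these depends on the resolution. They all lie inside the reflexive sheaf $\Omega^{[p]}_X=j_*\Omega^p_U$:
\begin{equation}\label{eq:chain}
\cH^0(\DB^p_X)\hookrightarrow\tilde\Omega^p_X\hookrightarrow\tilde\Omega^p_X(\log)\hookrightarrow\Omega^{[p]}_X .
\end{equation}
Our goal is a simple proof of the following result \cite[Theorems 0.1 and 4.2]{AH}.

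\begin{thm}[Arapura--Hiatt]\label{thm:main}
Suppose that $X$ is normal and that $R^if_*\cO_{\tX}=0$ for $1\le i\le k$. Then for every $0\le p\le k$,
\begin{enumerate}
\item $\depth_S(\DB^p_X)\ge2$, that is, the local cohomology sheaves $\cH^0_S(\DB^p_X)$ and $\cH^1_S(\DB^p_X)$ vanish;
\item all of the maps in \eqref{eq:chain} are isomorphisms.
\end{enumerate}
\end{thm}

For rational singularities $k$ is arbitrary, so the theorem contains the extension theorem of Kebekus and Schnell \cite{KS} for such varieties. That theorem followed work of van Straten and Steenbrink \cite{vSS}, Flenner \cite{Fl} and Namikawa \cite{Na}, and, in the klt case, of Greb, Kebekus, Kov\'acs and Peternell \cite{GKKP} and Huber and J\"order \cite{HJ}. The proof in \cite{KS} uses Saito's mixed Hodge modules and the decomposition theorem. The proof in \cite{AH} uses these as well, together with the injectivity theorem of Kov\'acs and Schwede, and it appeals to \cite{KS} when $k\ge n-1$. The related results of Park \cite{Pa} on extension and of Burke \cite{Bu} on depth also rest on Saito's theory.

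We use none of these results. The Hodge theory that we need consists of the Hodge--Riemann relations on a smooth projective variety and the basic constructions of Deligne and Du Bois. Cutting with hypersurfaces reduces Theorem \ref{thm:main} to a statement about one point. The degrees $p=0$ and $p=n$ are then handled by duality, and in each remaining degree a single higher direct image is enough.

\begin{thm}\label{thm:intro-local}
Let $x$ be a closed point of a normal variety $X$ of dimension $n$, and let $0<p<n$. If $(R^pf_*\cO_{\tX})_x=0$, then $H^1_x(X,\DB^p_X)=0$.
\end{thm}

The idea is as follows. When $X$ is projective, an element of $H^1_x(X,\DB^p_X)$ gives a class $c\in H^{p,1}(\tX)$. After passing to a double cover, the element is determined by $c$. The class $c$ is supported on the fibre over $x$, while the hypothesis makes $\bar c$ trivial near that fibre. Hence $c\cup\bar c=0$. Since $c$ is also killed by the pullback of an ample class, the Hodge index theorem gives $c=0$.

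\section{The Du Bois complex and the fibres of a resolution}

From now on $X$ is an irreducible normal variety of dimension $n$, and $f:\tX\to X$ is a resolution. The sheaves $R^if_*\cO_{\tX}$ are independent of $f$. In this section and the next, we assume that $n\ge2$, fix a closed point $x\in X$, and put $Z=f^{-1}(x)$.

By a \emph{simplicial resolution} of a possibly reducible variety $T$ we mean a proper hypercovering $\pi_\bullet:T_\bullet\to T$ with smooth terms. We use the following facts from \cite{De} and \cite{DB}.
\begin{enumerate}
\item[(D1)] Simplicial resolutions exist, and $T_0$ can be any resolution of $T$. Proper hypercoverings are stable under base change.
\item[(D2)] The complex $\DB^p_T=\bR\pi_{\bullet*}\Omega^p_{T_\bullet}$ is independent of the simplicial resolution, is functorial in $T$, and commutes with \'etale base change. It has coherent cohomology in degrees $\ge0$, and it equals $\Omega^p_T$ on the smooth locus. By construction $\cH^0(\DB^p_T)\subseteq\pi_{0*}\Omega^p_{T_0}$.
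\item[(D3)] If $T$ is proper, the Hodge numbers $h^{r,s}$ of $H^m(T,\C)$ vanish unless $r,s\ge0$ and $r+s\le m$. Moreover $Gr^p_FH^{p+q}(T,\C)=H^q(T,\DB^p_T)$, functorially in $T$. The projection onto $Gr^0_F$ is induced by $\C_T\to\cO_T\to\DB^0_T$.
\item[(D4)] Any proper hypercovering $T_\bullet\to T$, smooth or not, gives a spectral sequence of mixed Hodge structures $E_1^{ab}=H^b(T_a,\C)\Rightarrow H^{a+b}(T,\C)$.
\end{enumerate}
The alternating sum of the pullbacks along face maps will be written $\delta$. Note also that, by GAGA for the proper map $f$, the condition $(R^pf_*\cO_{\tX})_x=0$ implies
\begin{equation}\label{eq:germ}
\varinjlim_N H^p(N,\cO_N)=0,
\end{equation}
where $N$ runs over the neighbourhoods of $Z$ in the classical topology.

The result of this section moves our problem from $X$ to $\tX$.

\begin{thm}\label{thm:inj}
If $p=0$, or if $(R^pf_*\cO_{\tX})_x=0$, then the pullback map
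$$H^1_x(X,\DB^p_X)\to H^1_Z(\tX,\Omega^p_{\tX})$$
is injective.
\end{thm}

We first need a lemma, whose proof is essentially that of Namikawa \cite[Lemma 1.2]{Na}.

\begin{lemma}\label{lem:fibre}
If $(R^pf_*\cO_{\tX})_x=0$, then $F^pH^p(Z,\C)=0$.
\end{lemma}

\begin{proof}
The surjection $H^p(Z,\C)\to Gr^0_FH^p(Z,\C)$ factors as
$$H^p(Z,\C)=\varinjlim_N H^p(N,\C)\to\varinjlim_N H^p(N,\cO_N)\to H^p(Z,\DB^0_Z).$$
So $Gr^0_FH^p(Z,\C)=0$ by \eqref{eq:germ}. By (D3) and Hodge symmetry, $\dim F^pH^p(Z,\C)=h^{p,0}=h^{0,p}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Take a simplicial resolution $\pi_\bullet:X_\bullet\to X$ with $X_0=\tX$, and let $Z_a=\pi_a^{-1}(x)$. The spectral sequence
$$H^b_{Z_a}(X_a,\Omega^p_{X_a})\Rightarrow H^{a+b}_x(X,\DB^p_X)$$
shows that an element of the kernel is represented by a $p$-form $\eta$ on $X_1$ which is supported on $Z_1$ and satisfies $\delta\eta=0$. Such a form is zero except on those connected components of $X_1$ which lie in $Z_1$. These components are smooth and proper. Therefore $\eta$ is closed, and it is determined by its class in $F^pH^p(Z_1,\C)$. So it suffices to show that the second map in
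\begin{equation}\label{eq:row}
F^pH^p(Z,\C)\xrightarrow{\ \delta\ }F^pH^p(Z_1,\C)\xrightarrow{\ \delta\ }F^pH^p(Z_2,\C)
\end{equation}
is injective.

Apply the exact functor $F^p$ to the spectral sequence (D4) of $Z_\bullet\to\{x\}$. The rows $b<p$ become zero by (D3). Hence $F^pE_2^{1,p}=F^pE_\infty^{1,p}$, and this vanishes because $H^{p+1}(\{x\},\C)=0$. In other words, \eqref{eq:row} is exact. Its first map is zero: for $p>0$ by Lemma \ref{lem:fibre}, and for $p=0$ because $Z$ is connected.
\end{proof}

\section{A vanishing theorem at a point}

We keep the notation of the last section. The next statement is Theorem \ref{thm:intro-local} with the remaining degrees added.

\begin{thm}\label{thm:local}
We have $H^1_x(X,\DB^p_X)=0$ in each of the following cases:
\begin{enumerate}
\item $0<p<n$ and $(R^pf_*\cO_{\tX})_x=0$;
\item $p=n$ and $(R^{n-1}f_*\cO_{\tX})_x=0$;
\item $p=0$ or $p>n$.
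\end{enumerate}
\end{thm}

The hypotheses and the conclusion only involve a neighbourhood of $x$. We may therefore replace $X$ by a normal projective closure of an affine neighbourhood of $x$. So for the rest of the section $X$ and $\tX$ are projective.

The proof comes after two lemmas, which need no assumption on the higher direct images. Let $\theta$ be the pullback to $\tX$ of the Fubini--Study form under a projective embedding of $X$. This is a closed semipositive $(1,1)$-form, and it is positive on a dense open set.

\begin{lemma}[Hodge index theorem]\label{lem:index}
Let $0<p<n$. If $c\in H^{p,1}(\tX)$ satisfies $c\cup[\theta]=0$ and $c\cup\bar c=0$, then $c=0$.
\end{lemma}

\begin{proof}
Fix a K\"ahler form $\omega$, put $\epsilon=(\sqrt{-1})^{(p-1)^2}$, and consider the Hermitian form
$$h(a,b)=-\epsilon\int_{\tX}a\wedge\bar b\wedge\omega^{n-p-1}$$
on $H^{p,1}(\tX)$. The Lefschetz decomposition $H^{p,1}=H^{p,1}_{prim}\oplus[\omega]\cup H^{p-1,0}$ is orthogonal for $h$. By the Hodge--Riemann relations \cite[\S6.3]{Vo}, $h$ is positive definite on the first summand and negative definite on the second. Thus $h$ is nondegenerate, with exactly $h^{p-1,0}(\tX)$ negative eigenvalues.

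If $\beta$ is a nonzero holomorphic $(p-1)$-form, then
$$h(\theta\wedge\beta,\theta\wedge\beta)=-\int_{\tX}\epsilon\,\beta\wedge\bar\beta\wedge\theta^2\wedge\omega^{n-p-1}<0.$$
Indeed, diagonalizing $\theta$ with respect to $\omega$ at a point shows that the integrand is nonnegative, and that it is positive wherever $\theta>0$ and $\beta\ne0$. So $V=[\theta]\cup H^{p-1,0}$ is a negative definite subspace of dimension $h^{p-1,0}(\tX)$. It follows that $h$ is positive definite on $V^\perp$. The assumptions give $c\in V^\perp$ and $h(c,c)=0$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $0<p<n$. There is a normal double cover $X'\to X$, \'etale over $x$, such that $\tX'=\tX\times_XX'$ is a resolution of $X'$ and the map
$$H^1_{Z'}(\tX',\Omega^p_{\tX'})\to H^1(\tX',\Omega^p_{\tX'})$$
is injective. Here $Z'$ is the fibre over one of the two preimages of $x$.
\end{lemma}

\begin{proof}
The sheaf $\Omega^{[p]}_X$ is coherent and torsion free, so it embeds in a sum of copies of $\cO_X(m)$ for some $m\ge0$. Let $L=f^*\cO_X(m+1)$. Since $f$ is an isomorphism over the complement of a subset of codimension $\ge2$,
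\begin{equation}\label{eq:van1}
H^0(\tX\setminus Z,\Omega^p_{\tX}\otimes L^{-1})\subseteq H^0(X,\Omega^{[p]}_X(-m-1))=0.
\end{equation}
A general $D\in|L^2|$ is smooth, irreducible, disjoint from $Z$, and birational to its image in $X$. We claim that
\begin{equation}\label{eq:van2}
H^0(D,\Omega^{p-1}_D\otimes L^{-1})=0.
\end{equation}
This is an easy case of Bogomolov's vanishing theorem \cite{Bo}, and we recall the argument. Let $\phi$ be a section, and let $s_0,\dots,s_r$ be a basis of $H^0(D,L|_D)$. The forms $s_i\phi$ are holomorphic on $D$, hence closed. Therefore $d(s_i/s_0)\wedge s_0\phi=0$ for all $i$. At a general point the forms $d(s_i/s_0)$ span the cotangent space. Since $p-1<\dim D$, this forces $\phi=0$.

Let $X'\to X$ be the double cover defined by the equation of $D$, viewed as a section of $\cO_X(2m+2)$. Then $g:\tX'\to\tX$ is the double cover branched along $D$, so $\tX'$ is smooth and connected. By flat base change $\cO_{\tX'}$ pushes forward to $\cO_{X'}$, so $X'$ is normal. Let $\sigma$ be the covering involution. The anti-invariant part of $g_*\Omega^p_{\tX'}$ is $\Omega^p_{\tX}(\log D)\otimes L^{-1}$ \cite[Lemma 3.16]{EV}. By \eqref{eq:van1}, \eqref{eq:van2} and the residue sequence
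$$0\to\Omega^p_{\tX}\otimes L^{-1}\to\Omega^p_{\tX}(\log D)\otimes L^{-1}\to\Omega^{p-1}_D\otimes L^{-1}\to0,$$
this sheaf has no nonzero sections over $\tX\setminus Z$.

Consequently every regular $p$-form on $\tX'\setminus Z'$ is $\sigma$-invariant. It is regular near the other fibre $\sigma(Z')$, so it extends across $Z'$. The lemma now follows from the long exact sequence of local cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We begin with (1). An \'etale base change at $x$ affects neither the hypothesis nor the group $H^1_x(X,\DB^p_X)$, so we may replace $X$ by the cover in Lemma \ref{lem:cover}. By that lemma and Theorem \ref{thm:inj}, the right and top arrows of the commutative diagram
$$\begin{tikzcd}
H^1_x(X,\DB^p_X)\arrow[r,hook]\arrow[d] & H^1_Z(\tX,\Omega^p_{\tX})\arrow[d,hook]\\
Gr^p_FH^{p+1}(X,\C)=H^1(X,\DB^p_X)\arrow[r,"f^*"] & H^1(\tX,\Omega^p_{\tX})=H^{p,1}(\tX)
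\end{tikzcd}$$
are injective. Let $c\in H^{p,1}(\tX)$ be the image of an element of $H^1_x(X,\DB^p_X)$. We must show that $c=0$.

As a Dolbeault class, $c$ vanishes on $\tX\setminus Z$. The product of two classes is zero if they vanish respectively on two open sets which cover $\tX$. Hence $c\cup e=0$ for every Dolbeault class $e$ which vanishes on a classical neighbourhood of $Z$. The class $[\theta]$ is of this kind, because the Fubini--Study form has a potential near $x$. By Lemma \ref{lem:index}, it remains to check that $\bar c$ is of this kind too.

The image of $f^*:H^{p+1}(X,\C)\to H^{p+1}(\tX,\C)$ is a Hodge substructure. By the diagram it contains $c$, and so it contains $\bar c$. Represent $\bar c$ by a closed $(1,p)$-form $\gamma$. On the preimage $N$ of a contractible neighbourhood of $x$, we then have $\gamma=du$ for some smooth $p$-form $u$. Comparing types gives $\bar\partial u^{0,p}=0$. By \eqref{eq:germ}, after shrinking $N$ we can write $u^{0,p}=\bar\partial v$ with $v$ of type $(0,p-1)$. Therefore
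$$\gamma=\partial u^{0,p}+\bar\partial u^{1,p-1}=\bar\partial\,(u^{1,p-1}-\partial v)$$
on $N$. This proves (1).

In cases (2) and (3), Theorem \ref{thm:inj} also applies, since $R^pf_*\cO_{\tX}=0$ for $p\ge n$. So it is enough to show that $H^1_Z(\tX,\Omega^p_{\tX})=0$. This is trivial for $p>n$. For a locally free sheaf $\cE$, Serre duality and the theorem on formal functions identify the dual of
$$H^1_Z(\tX,\cE)=\varinjlim_r\Ext^1(\cO_{\tX}/\mathfrak m_x^r\cO_{\tX},\cE)$$
with the completion of $R^{n-1}f_*(\cE^\vee\otimes\Omega^n_{\tX})$ at $x$. For $\cE=\Omega^n_{\tX}$ this is zero by the hypothesis of (2). For $\cE=\cO_{\tX}$ it is zero by the Grauert--Riemenschneider theorem, which says that $R^if_*\Omega^n_{\tX}=0$ for $i>0$.
\end{proof}

\begin{rmk}
The model for the proof of (1) is the familiar use of the Hodge index theorem to show that exceptional curves on a surface have a negative definite intersection matrix. In higher dimensions, de Cataldo and Migliorini \cite{dCM} used the Hodge--Riemann relations to study topological classes supported on fibres. Above, they are applied to coherent classes supported on a fibre. This treats poles of all orders at once, so there is no intermediate step involving logarithmic poles along the exceptional divisor.
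\end{rmk}

\begin{rmk}
In \cite[Theorem 3.4]{AH}, the vanishing of $H^1_x(X,\DB^p_X)$ is proved when $R^if_*\cO_{\tX}=0$ for all $1\le i\le p$. Burke \cite{Bu} proves it when $\depth(\cO_X)\ge p+2$, as conjectured by Musta\c{t}\u{a} and Popa.
\end{rmk}

\section{Depth and reflexive forms}

We return to an arbitrary normal variety $X$, with singular locus $S$, and prove Theorem \ref{thm:main}. The reduction to closed points by hypersurface sections and Nakayama's lemma follows the proof of \cite[Theorem 4.2]{AH}; see also \cite{KS}. We give it in full.

\begin{thm}\label{thm:depth}
If $R^if_*\cO_{\tX}=0$ for $1\le i\le k$, then $\cH^0_S(\DB^p_X)=\cH^1_S(\DB^p_X)=0$ for $p\le k$.
\end{thm}

\begin{proof}
We use induction on $n$. If $n\le1$, then $S$ is empty, so let $n\ge2$. We may assume that $X$ is affine and that $f$ is an isomorphism over $U$. Fix a simplicial resolution $\pi_\bullet:X_\bullet\to X$ with $X_0=\tX$. Since $\cH^0(\DB^p_X)\subseteq f_*\Omega^p_{\tX}$ is torsion free, $\cH^0_S(\DB^p_X)=0$. The sheaf $\cQ=\cH^1_S(\DB^p_X)$ is coherent, by the exact sequence
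\begin{equation}\label{eq:Q}
0\to\cH^0(\DB^p_X)\to\Omega^{[p]}_X\to\cQ\to\cH^1(\DB^p_X).
\end{equation}

Suppose that $\supp\cQ$ has an irreducible component $A$ of positive dimension. Choose $t\in\cO(X)$ which is not constant on $A$. After subtracting a constant from $t$, we can assume that
\begin{enumerate}
\item[(a)] $t$ vanishes at some point of $A$;
\item[(b)] $0$ is not a critical value of $t\circ\pi_a$ for any $a$;
\item[(c)] $t$ is a nonzerodivisor on every $R^if_*\cO_{\tX}$.
\end{enumerate}
Indeed, these conditions exclude only countably many constants.

Let $H\subset X$ and $H_a\subset X_a$ be the zero schemes of $t$. By (b), each $H_a$ is a smooth divisor, possibly empty. By (c),
$$R^if_*\cO_{H_0}=R^if_*\cO_{\tX}\otimes\cO_H\quad\text{for all $i\ge0$.}$$
The case $i=0$ shows that $H$ is normal and that $H_0\to H$ is a resolution. The other cases show that each connected component of $H$ satisfies the hypothesis of the theorem. The singular locus of $H$ is $S\cap H$, because $H\cap U$ is smooth and $X$ is smooth wherever the Cartier divisor $H$ is. By induction,
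$$\cH^1_S(\DB^{p-1}_H)=\cH^1_S(\DB^p_H)=0,$$
where forms of degree $-1$ are zero.

Now $H_\bullet\to H$ is a simplicial resolution by (D1), and on $X_\bullet$ there are exact sequences
$$0\to\Omega^{p-1}_{H_\bullet}\xrightarrow{\,dt\wedge\,}\Omega^p_{X_\bullet}|_{H_\bullet}\to\Omega^p_{H_\bullet}\to0,
\qquad
0\to\Omega^p_{X_\bullet}\xrightarrow{\ t\ }\Omega^p_{X_\bullet}\to\Omega^p_{X_\bullet}|_{H_\bullet}\to0.$$
The first gives $\cH^1_S(\bR\pi_{\bullet*}(\Omega^p_{X_\bullet}|_{H_\bullet}))=0$. The second then shows that $t:\cQ\to\cQ$ is surjective. By Nakayama's lemma, this contradicts (a).

So $\cQ$ has finite support. Let $x\in S$ be a closed point. Since $\cH^0_S(\DB^p_X)=0$, the spectral sequence $H^a_x(X,\cH^b_S(\DB^p_X))\Rightarrow H^{a+b}_x(X,\DB^p_X)$ gives
$$\cQ_x=H^0_x(X,\cQ)=H^1_x(X,\DB^p_X).$$
This is zero by Theorem \ref{thm:local}.
\end{proof}

The following corollary completes the proof of Theorem \ref{thm:main}.

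\begin{cor}
If $R^if_*\cO_{\tX}=0$ for $1\le i\le k$, then
$$\cH^0(\DB^p_X)=\tilde\Omega^p_X=\tilde\Omega^p_X(\log)=\Omega^{[p]}_X\quad\text{for $p\le k$.}$$
If $X$ has rational singularities, these equalities hold for every $p$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:depth} and \eqref{eq:Q}, the composite of the inclusions \eqref{eq:chain} is surjective. So each of them is an equality.
\end{proof}

\begin{rmk}
The extension theorem of Kebekus and Schnell \cite{KS} also holds for complex analytic spaces. Our argument uses a projective compactification, so it is confined to the algebraic setting of Theorem \ref{thm:main}.
\end{rmk}

\begin{thebibliography}{GKKP11}

\bibitem[AH24]{AH} D. Arapura and S. Hiatt, \emph{Differential forms and Hodge structures on singular varieties}, arXiv:2410.21007.

\bibitem[Bog79]{Bo} F. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. 13 (1979), 499--555.

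\bibitem[Bur26]{Bu} A. Burke, \emph{Local cohomological defect and a conjecture of Musta\c{t}\u{a}--Popa}, arXiv:2602.05197.

\bibitem[dCM05]{dCM} M. A. de Cataldo and L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 693--750.

\bibitem[Del74]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem[DB81]{DB} Ph. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981), 41--81.

\bibitem[EV92]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Fle88]{Fl} H. Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. 94 (1988), 317--326.

\bibitem[GKKP11]{GKKP} D. Greb, S. Kebekus, S. Kov\'acs and Th. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011), 87--169.

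\bibitem[HJ14]{HJ} A. Huber and C. J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. 1 (2014), 449--478.

\bibitem[KS21]{KS} S. Kebekus and C. Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. 34 (2021), 315--368.

\bibitem[Nam01]{Na} Y. Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. 319 (2001), 597--623.

\bibitem[Par23]{Pa} S. G. Park, \emph{Du Bois complex and extension of forms beyond rational singularities}, arXiv:2311.15159.

\bibitem[vSS85]{vSS} D. van Straten and J. Steenbrink, \emph{Extendability of holomorphic differential forms near isolated hypersurface singularities}, Abh. Math. Sem. Univ. Hamburg 55 (1985), 97--110.

\bibitem[Voi02]{Vo} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

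\end{thebibliography}

\end{document}
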